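\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Co}{\mathrm C_0}
\newcommand{\Cc}{\mathrm{C_c}}
\newcommand{\Cb}{\mathrm{C_b}}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\Cat}{\mathcal C}
\newcommand{\Gr}{\mathcal G}
\newcommand{\Hr}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Mod}{\mathcal M}
\newcommand{\Rel}{\mathcal R}
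\newcommand{\Toe}{\mathcal T}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\Dia}{\mathcal D}
\newcommand{\CP}{\mathcal O}
\newcommand{\Core}{\mathcal K}
\newcommand{\Comp}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fock}{Z_{\mathrm d}}
\newcommand{\defeq}{\mathrel{\vcentcolon=}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}
\title[Groupoid models for relative Cuntz--Nica--Pimsner algebras]{Groupoid models for relative Cuntz--Nica--Pimsner algebras of diagrams of groupoid correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{\'etale groupoid; groupoid correspondence; product system; Nica covariance; compact alignment; Cuntz--Pimsner algebra}
\subjclass[2020]{46L55; 22A22}

\begin{abstract}
A diagram of \'etale groupoid correspondences gives rise to a product system. We prove that its Nica--Toeplitz algebra and its relative Cuntz--Nica--Pimsner algebras are $\Cst$-algebras of groupoids that are characterised by their actions on spaces. The correspondences need not be proper, and the shape may be any left cancellative category. The only further hypothesis is compact alignment, which we show to be equivalent to the existence of the Nica--Toeplitz algebra. For an arbitrary diagram, we describe the $\Cst$-algebra of the groupoid model by generators and relations. We also construct a groupoid correspondence whose Katsura algebra is not Morita equivalent to the full or reduced $\Cst$-algebra of any \'etale groupoid.
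\end{abstract}
\maketitle

\section{Introduction}

We identify the relative Cuntz--Nica--Pimsner algebras of a diagram of groupoid correspondences with groupoid $\Cst$-algebras, without assuming the correspondences to be proper. The groupoid is a \emph{groupoid model}: its actions on spaces are those actions of the diagram that obey the covariance conditions defining the algebra. This extends the main theorem of Meyer~\cite{Meyer:Relative} from one correspondence to diagrams, a case that is left open there.

Our groupoids are \'etale and locally compact, and need not be Hausdorff or second countable. Meyer's theorem \cite[Theorem~8.9]{Meyer:Relative}, which builds on the thesis of Antunes, concerns a correspondence $\X\colon\Gr\leftarrow\Gr$ and an open invariant set $R\subseteq\Gr^0$ over which $\X/\Gr\to\Gr^0$ is proper. It identifies the Cuntz--Pimsner algebra of $\Cst(\X)$ relative to $\Cst(\Gr_R)$ with the $\Cst$-algebra of the groupoid model of $(\Gr,\X,R)$. The powers of~$\X$ form a diagram of shape~$\N$. A general diagram has a correspondence~$\X_p$ for each arrow~$p$ of a small category~$\Cat$. Its product system has a Toeplitz algebra~$\Toe$, in which we single out a subalgebra~$\Dia$, the \emph{diagonal}. Cuntz--Pimsner covariance on open invariant sets and the higher-rank Cuntz--Krieger relations are relations in~$\Dia$. We allow any set of relations $\Rel\subseteq\Dia$.

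We show that the quotient~$\CP_\Rel$ of~$\Toe$ by these relations always maps onto the $\Cst$-algebra of the groupoid model, and that the kernel is generated by the commutators in~$\Dia$ (Theorem~\ref{the:algebra_of_model}). Nica covariance forces these commutators to vanish. This gives our main result, Theorem~\ref{the:main}. For a compactly aligned diagram over a left cancellative category, it says that the Nica--Toeplitz algebra and all its quotients by relations in~$\Dia$ are the $\Cst$-algebras of their groupoid models. The alignment hypothesis cannot be weakened: it holds if and only if the Nica covariant representations are the representations of some quotient of~$\Toe$ (Proposition~\ref{pro:alignment}).

For proper diagrams of Ore shape and absolute Cuntz--Pimsner algebras, such an isomorphism is due to Albandik~\cite{Albandik}; see~\cite{MRY} for another proof in the ample case. His theorem and Meyer's are special cases of Theorem~\ref{the:main}. Groupoid descriptions without properness are known for compactly aligned topological higher-rank graphs \cite{Yeend,CLSV}, for left cancellative small categories~\cite{Spielberg}, and for finitely aligned diagrams of countable discrete groupoids over~$\N^k$~\cite{Bannon-Vdovina}. Groupoid models of diagrams were introduced in~\cite{Meyer:Diagrams} and shown to be locally compact for proper diagrams in~\cite{Ko-Meyer}. The recent preprint~\cite{LC} treats covering conditions and builds a locally compact model for Nica covariant actions under an alignment hypothesis. It names the comparison with the Nica--Toeplitz algebra as the next question, and this is the comparison made here. We claim no novelty for the existence or local compactness of the model. We do not use~\cite{LC}, and have not matched its hypothesis with ours in detail.

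The proof in~\cite{Meyer:Relative} builds the object space of the model by iterated fibrewise compactifications, following the total order on~$\N$. We define it instead as the spectrum of the diagonal after dividing~$\CP_\Rel$ by the commutators, and deduce its universal property from representations on $\ell^2$-spaces. This quotient is modelled on the tame quotient of Ara, Exel and Katsura~\cite{AEK}, and the action of normalisers on the spectrum goes back to Kumjian~\cite{Kumjian}. The axioms for actions and their encoding through an inverse semigroup are adapted from \cite{Meyer:Diagrams,Meyer:Relative}.

The last section shows that the remaining restrictions are needed. Meyer asks whether Katsura's ideal has the form $\Cst(\Gr_R)$, and suspects that a natural groupoid model requires this \cite[Section~9]{Meyer:Relative}. We construct a proper correspondence whose Katsura algebra is not even Morita equivalent to a groupoid $\Cst$-algebra (Theorem~\ref{the:Katsura}). This cannot happen if all ideals of $\Cst(\Gr)$ come from~$\Gr^0$ (Corollary~\ref{cor:core}). We also show that Nica covariance may be omitted for all diagrams of a given shape exactly when any two arrows with the same range are comparable (Theorem~\ref{the:shapes}). Throughout, groupoid $\Cst$-algebras are untwisted, and they are full unless stated otherwise.

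\section{Diagrams of groupoid correspondences}

We first list what we need from~\cite{AKM}. Groupoids are \'etale, with a locally compact Hausdorff object space, which may be empty. A \emph{correspondence} $\X\colon\Hr\leftarrow\Gr$ is an $\Hr$-$\Gr$-bispace that is free and proper as a $\Gr$-space and for which $s\colon\X\to\Gr^0$ is a local homeomorphism. Then $\X/\Gr$ is locally compact Hausdorff and the orbit map $x\mapsto[x]$ is a local homeomorphism. If $[x]=[x']$, then $\ip{x}{x'}$ is the unique $g\in\Gr$ with $xg=x'$. A \emph{slice} is an open set on which $s$ and the orbit map are injective. Slices form a base of the topology. The spaces $\Cc(U)$ for slices~$U$, extended by zero, span a space $\Sf(\X)$. It completes to a $\Cst(\Hr)$-$\Cst(\Gr)$-correspondence $\Cst(\X)$, where $\Cst(\Gr)$ is the completion of $\Sf(\Gr)$ in its largest $\Cst$-seminorm.

We fix a small category~$\Cat$, whose objects we identify with unit arrows, and a \emph{diagram}~$F$ of shape~$\Cat$. It consists of groupoids~$\Gr_c$ for the objects~$c$, correspondences $\X_p\colon\Gr_{r(p)}\leftarrow\Gr_{s(p)}$ for the arrows~$p$, with $\X_c=\Gr_c$, and associative isomorphisms
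\[
(\X_p\times_{s,r}\X_q)/\Gr_{s(p)}\cong\X_{pq},\qquad [x,x']\mapsto xx',
\]
which are the given actions if $p$ or~$q$ is a unit. Let $\Gr\defeq\bigsqcup\Gr_c$ and $Z_p\defeq\X_p/\Gr_{s(p)}$, so that $Z_c=\Gr_c^0$. There are continuous maps $\pi_{p,q}\colon Z_{pq}\to Z_p$, $[xx']\mapsto[x]$. We write $r_*$ for $\pi_{r(p),p}$.

The correspondences $E_p\defeq\Cst(\X_p)$ form a product system, that is, there are associative isomorphisms $E_p\otimes E_q\cong E_{pq}$, $\xi\otimes\eta\mapsto\xi*\eta$. Let $U\subseteq\X_p$ and $V\subseteq\X_q$ be slices and $f\in\Cc(U)$, $g\in\Cc(V)$. If $pq$ is defined, then $UV$ is a slice and $f*g\in\Cc(UV)$. If $p=q$, then the elements $\ip{x}{x'}$ with $x\in U$, $x'\in V$ form a slice $\ip{U}{V}$ and $\ip{f}{g}\in\Cc(\ip{U}{V})$. These functions are
\begin{equation}\label{eq:slices}
(f*g)(xx')=f(x)g(x'),\qquad \ip{f}{g}(\ip{x}{x'})=\overline{f(x)}g(x')
\end{equation}
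for $x\in U$, $x'\in V$; see \cite[Section~7]{AKM}.

We transport $f\in\Cc(U)$ to functions $f^s$ on $s(U)\subseteq\Gr^0$ and $f^r$ on $[U]\subseteq Z_p$. By~\eqref{eq:slices}, the operator $|f\rangle\langle g|$ for $f,g\in\Cc(U)$ multiplies pointwise by $f^r\overline{g^r}$. The functions $|f^r|^2$ span $\Cc(Z_p)$. So $\Co(Z_p)$ is a nondegenerate subalgebra of $\Comp(E_p)$.

\begin{definition}
A \emph{representation} of~$F$ in a $\Cst$-algebra~$B$ is a family of linear maps $L=L_p\colon E_p\to B$ such that $L_c$ is a $*$-homomorphism for each object~$c$, $L_p(\xi)^*L_p(\eta)=L_{s(p)}(\ip{\xi}{\eta})$, and $L_p(\xi)L_q(\eta)$ equals $L_{pq}(\xi*\eta)$ if $pq$ is defined and~$0$ otherwise. The \emph{Toeplitz algebra}~$\Toe$ is the universal $\Cst$-algebra for these representations.
\end{definition}

A representation induces $*$-homomorphisms $\psi_p\colon\Comp(E_p)\to B$ with $\psi_p(|\xi\rangle\langle\eta|)=L(\xi)L(\eta)^*$. Let $\rho_p$ be the restriction of~$\psi_p$ to $\Co(Z_p)$, and let $\rho\colon\Co(\Gr^0)\to B$ be the sum of the maps~$\rho_c$. For a slice $U\subseteq\X_p$, $f,g\in\Cc(U)$, $h\in\Co(Z_p)$ and $\xi\in E_{pq}$, we have
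\begin{gather}
L(f)^*L(g)=\rho(\overline{f^s}g^s),\qquad L(f)L(g)^*=\rho_p(f^r\overline{g^r}),\label{eq:letters}\\
\rho_p(h)L(\xi)=L\bigl((h\circ\pi_{p,q})\cdot\xi\bigr).\label{eq:pullback}
\end{gather}

\begin{definition}
A \emph{letter} is an element $L(f)$ or $L(f)^*$ with $f\in\Cc(U)$ for a slice~$U$. A \emph{monomial} is a product of letters. The \emph{diagonal} $\Dia\subseteq\Toe$ is the $\Cst$-subalgebra generated by $n^*n$ for all monomials~$n$. For $\Rel\subseteq\Dia$, let $\CP_\Rel$ be the quotient of~$\Toe$ by the ideal generated by~$\Rel$.
\end{definition}

The diagonal contains all $\rho_p(\Co(Z_p))$. It need not be commutative.

\begin{example}\label{exa:relative}
For each~$p$, let $R_p\subseteq\Gr^0_{r(p)}$ be an open invariant set over which $r_*\colon Z_p\to\Gr^0_{r(p)}$ is proper. Let $\Rel$ consist of the elements
\[
\rho(h)-\rho_p(h\circ r_*),\qquad p\in\Cat,\ h\in\Co(R_p).
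\]
Every element of $\Cst(\Gr_{R_p})$ is a product $ha$ with $h\in\Co(R_p)$ and $a\in\Cst(\Gr_{R_p})$. Multiplying the relation by $L(a)$ shows that $\Rel$ is equivalent to Cuntz--Pimsner covariance of each~$L_p$ on $\Cst(\Gr_{R_p})$. We call $\CP_\Rel$ the \emph{Cuntz--Pimsner algebra relative to}~$(R_p)$.
\end{example}

\begin{example}
A $k$-graph is a diagram of shape~$\N^k$ in which $\Gr$ is the discrete set of vertices and $\X_p=Z_p$ is the set of paths of degree~$p$. The Cuntz--Krieger relation for a finite exhaustive set of paths~$\lambda$ with range~$v$ asks for $\prod_\lambda(s_v-s_\lambda s_\lambda^*)$ to vanish. This element belongs to~$\Dia$.
\end{example}

\section{Actions of diagrams}

\begin{definition}[compare {\cite[Definition~3.1]{Meyer:Relative}}]\label{def:action}
An \emph{action} of~$F$ on a topological space~$Y$ consists of a continuous anchor map $r\colon Y\to\Gr^0$ and continuous open maps $\X_p\times_{s,r}Y\to Y$, $(x,y)\mapsto xy$, such that
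\begin{enumerate}
\item $r(xy)=r(x)$, $x(x'y)=(xx')y$, and the units of~$\Gr$ act identically;
\item\label{en:injective} if $x,x'\in\X_p$ and $xy=x'y'$, then $x'=xg$ and $y=gy'$ for some $g\in\Gr$;
\item\label{en:closed} $KY\defeq\{xy:[x]\in K\}$ is closed for each compact $K\subseteq Z_p$.
\end{enumerate}
Without~\ref{en:closed}, we speak of a \emph{preaction}. A continuous map $\varphi\colon Y\to Y'$ is \emph{equivariant} if $r\varphi=r$, $\varphi(xy)=x\varphi(y)$ and $\varphi^{-1}(Z_pY')=Z_pY$ for all~$p$.
\end{definition}

By~\ref{en:injective}, $xy\mapsto[x]$ is a well defined map on the open set $Z_pY$. It is continuous because the multiplication is open. For $h\in\Co(Z_p)$, let $h^Y(xy)\defeq h([x])$, and let $h^Y$ vanish outside $Z_pY$. An equivariant map satisfies $\varphi^{-1}(KY')=KY$ for all $K\subseteq Z_p$.

\begin{lemma}\label{lem:closed}
A preaction is an action if and only if all functions~$h^Y$ are continuous.
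\end{lemma}

\begin{proof}
Assume~\ref{en:closed}. If $h$ has compact support~$K$, then $h^Y$ is continuous on the open sets $Z_pY$ and $Y\setminus KY$, which cover~$Y$. Uniform approximation gives the general case. Conversely, $KY$ is the intersection of the sets $\{h^Y=1\}$ over all $h\in\Co(Z_p)$ with $h|_K=1$.
\end{proof}

Let $S$ be the inverse semigroup with one generator~$U$ for each arrow~$p$ and each slice $U\subseteq\X_p$, and with the relations $U\cdot V=UV$ for slices over composable arrows and $U^*\cdot V=\ip{U}{V}$ for slices over the same arrow. Let $I(Y)$ be the inverse semigroup of homeomorphisms between open subsets of~$Y$.

\begin{lemma}\label{lem:semigroup}
\begin{enumerate}
\item A preaction induces a homomorphism $\vartheta\colon S\to I(Y)$, where $\vartheta_U\colon r^{-1}(s(U))\to[U]Y$ maps $y$ to $xy$ for the unique $x\in U$ with $s(x)=r(y)$.
\item Let $\vartheta\colon S\to I(Y)$ be a homomorphism and let $r\colon Y\to\Gr^0$ be continuous. Assume that $\vartheta_W$ is the identity on $r^{-1}(W)$ for all~$c$ and all open $W\subseteq\Gr_c^0$. Then $\vartheta$ comes from a unique preaction, and its anchor map is~$r$.
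\item A continuous map~$\varphi$ between preactions is equivariant if and only if it is \emph{$S$-equivariant}, that is, $\varphi\vartheta_w=\vartheta_w\varphi$ as partial maps for all $w\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map~$\vartheta_U$ is continuous and open. It is injective by axiom~\ref{en:injective} because $U$ is a slice and $\Gr$ acts freely. Associativity gives $\vartheta_U\vartheta_V=\vartheta_{UV}$. The same two axioms show that $\vartheta_U(y)=\vartheta_V(y')$ if and only if $y=\vartheta_{\ip{U}{V}}(y')$.

(2) The domain of~$\vartheta_U$ is $r^{-1}(s(U))$ because $U^*\cdot U=s(U)$. We must put $xy\defeq\vartheta_U(y)$ for $x\in U$. This does not depend on~$U$ because $U\cdot s(U\cap V)=V\cdot s(U\cap V)$. The multiplication is continuous and open because each~$\vartheta_U$ is. If $W$ is an open neighbourhood of $r(x)$, then $xy=\vartheta_{WU}(y)\in r^{-1}(W)$. Hence $r(xy)=r(x)$. Associativity follows from the first relation in~$S$. Let $xy=x'y'$ with $x\in U$, $x'\in V$ and $U,V\subseteq\X_p$. The second relation gives $y=gy'$ with $g=\ip{x_1}{x_1'}$ for some $x_1\in U$, $x_1'\in V$. Then $s(x_1)=r(g)=s(x)$ and $s(x_1')=s(g)=s(x')$. So $x_1=x$ and $x_1'=x'$, which proves axiom~\ref{en:injective}.

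(3) If $\varphi$ is equivariant, then the domain and range of~$\vartheta_U$ in~$Y$ are the preimages of those in~$Y'$. So $\varphi$ commutes with $\vartheta_U$ and its inverse, and hence with all~$\vartheta_w$. Conversely, commuting with all $\vartheta_W$, $\vartheta_U$ and $\vartheta_{U^*}$ gives the three conditions for equivariance.
\end{proof}

Let $Y$ be an action. For $w\in S$ and a bounded function~$c$ on~$Y$ that vanishes outside $\Dom\vartheta_w$, let $\delta_wc$ be the operator $e_y\mapsto c(y)e_{\vartheta_w(y)}$ on $\ell^2(Y)$. Extending functions by zero, we have
\begin{equation}\label{eq:rules}
(\delta_wc)(\delta_{w'}c')=\delta_{ww'}\bigl((c\circ\vartheta_{w'})c'\bigr),\qquad
(\delta_wc)^*=\delta_{w^*}(\overline c\circ\vartheta_{w^*}).
\end{equation}
For $f\in\Cc(U)$, we give the letters $L(f)$ and $L(f)^*$ the \emph{types} $U$ and~$U^*$. A monomial, with a chosen factorisation, has as its type the product of the types of its letters.

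\begin{lemma}\label{lem:ell2}
There is a representation~$L^Y$ of~$F$ on $\ell^2(Y)$ with $L^Y(f)=\delta_U(f^s\circ r)$ for $f\in\Cc(U)$. It maps $\rho_p(h)$ to multiplication by~$h^Y$, and each $d\in\Dia$ to multiplication by a function $d^Y\in\Cb(Y)$. If $\varphi\colon Y\to Y'$ is equivariant, then $d^Y=d^{Y'}\circ\varphi$.
\end{lemma}

\begin{proof}
The formula $L^Y(f)e_y=\sum_{s(x)=r(y)}f(x)e_{xy}$ defines linear maps on the spaces $\Sf(\X_p)$. The identities for a representation hold on slices by \eqref{eq:slices} and~\eqref{eq:rules}. So $L^Y_c$ extends to $\Cst(\Gr_c)$, and then $L^Y_p$ is contractive and extends to~$E_p$. Since $L^Y(f)L^Y(f)^*=(|f^r|^2)^Y$, the element $\rho_p(h)$ acts by~$h^Y$.

By~\eqref{eq:rules}, a monomial~$n$ of type~$w$ acts by $\delta_wc_n^Y$ for some function~$c_n^Y$. For letters, this function is $f^s\circ r$ or $(\overline{f^r})^Y$, so it is continuous. If $c$ and~$c'$ in~\eqref{eq:rules} are continuous, then so is $(c\circ\vartheta_{w'})c'$: the first factor is bounded, and it is continuous on an open set outside of which $c'$ vanishes. So $n^*n$ acts by the continuous function $|c_n^Y|^2$. The same induction and Lemma~\ref{lem:semigroup} give $c_n^Y=c_n^{Y'}\circ\varphi$.
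\end{proof}

\begin{definition}
An action on~$Y$ is \emph{$\Rel$-covariant} if $d^Y=0$ for all $d\in\Rel$. A \emph{groupoid model} for a class of actions of~$F$ is an \'etale groupoid~$\Mod$ with bijections, for all spaces~$Y$, between the actions on~$Y$ in this class and the $\Mod$-actions on~$Y$, such that both have the same equivariant maps.
\end{definition}

A groupoid model is unique up to isomorphism, and its object space is a terminal action in the class. This is proved in \cite[Propositions 3.12 and~3.13]{Meyer:Relative} using only the defining property. In Example~\ref{exa:relative}, an action is $\Rel$-covariant if and only if $r^{-1}(R_p)\subseteq Z_pY$ for all~$p$.

\section{The universal action}

A representation of $\Co(Z)$ on a Hilbert space extends to bounded Borel functions through its regular spectral measure. If $O\subseteq Z$ is open, then $1_O$ acts by the support projection of $\Co(O)$. So arbitrary unions of open sets correspond to joins of projections.

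\begin{lemma}\label{lem:partial_isometries}
Let $L$ be a representation of~$F$ on a Hilbert space. For each slice $U\subseteq\X_p$, there is a unique partial isometry~$T_U$ with $T_U^*T_U=\rho(1_{s(U)})$ and $L(f)=T_U\rho(f^s)$ for all $f\in\Cc(U)$. It satisfies $T_UT_U^*=\rho_p(1_{[U]})$ and $L(f)=\rho_p(f^r)T_U$. The operators~$T_U$ satisfy the defining relations of~$S$, and $T_UT_V=0$ for slices over arrows that are not composable.
\end{lemma}

\begin{proof}
By~\eqref{eq:letters}, $\rho(f^s)\xi\mapsto L(f)\xi$ preserves inner products. This defines~$T_U$. Call a net $(u_i)$ in $\Cc(U)$ \emph{exhausting} if $0\le u_i\le1$ and $u_i$ is eventually~$1$ on each compact set. Then $L(u_i)=T_U\rho(u_i^s)\to T_U$ and $L(u_i)^*\to T_U^*$ strongly. Taking limits in $L(u_i)L(u_i)^*=\rho_p((u_i^r)^2)$ and $\rho_p(f^r)L(u_i)=L(fu_i)$ gives the next two claims. A point $xx'\in UV$ or $\ip{x}{x'}\in\ip{U}{V}$ determines $x\in U$ and $x'\in V$ continuously. So if $(u_i)$ and $(v_j)$ exhaust $U$ and~$V$, then $(u_i*v_j)$ and $(\ip{u_i}{v_j})$ exhaust $UV$ and $\ip{U}{V}$. The relations follow by taking strong limits.
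\end{proof}

Fix $\Rel\subseteq\Dia$. Let $\CP'_\Rel$ be the quotient of~$\CP_\Rel$ by the ideal generated by all commutators of elements of~$\Dia$. Let $D=\Co(\Omega)$ be the image of~$\Dia$ in~$\CP'_\Rel$. We let $\CP'_\Rel$ act in its universal representation. The homomorphism $\rho\colon\Co(\Gr^0)\to D$ is nondegenerate. So $\rho(h)=h\circ r$ for a proper continuous map $r\colon\Omega\to\Gr^0$.

\begin{lemma}\label{lem:normalise}
Each monomial~$n$ satisfies $nDn^*\subseteq D$.
\end{lemma}

\begin{proof}
The algebra~$D$ is generated by commuting positive monomials~$d_i$, hence also by their squares. So the elements $d_1^2\dotsm d_k^2=mm^*$ with $m=d_1\dotsm d_k$ span a dense subspace. And $nmm^*n^*\in D$ because $nm$ is a monomial.
\end{proof}

A partial isometry~$T$ \emph{implements} a partial homeomorphism $\vartheta\colon W\to W'$ of~$\Omega$ if $T^*T=1_W$ and $TdT^*=d\circ\vartheta^{-1}$ for all $d\in\Co(W)$. The last equation then holds for all bounded Borel functions on~$W$, by uniqueness of regular spectral measures. It follows that products and adjoints of such operators implement composites and inverses. They form an inverse semigroup, with the idempotents~$1_W$. Each character of~$D$ extends to a state of~$\CP'_\Rel$, so it is a vector state. Therefore, the projection~$1_W$ determines~$W$, and $T$ determines~$\vartheta$.

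\begin{proposition}\label{pro:Omega}
There is an $\Rel$-covariant action of~$F$ on~$\Omega$ with anchor map~$r$, and $U\mapsto T_U$ extends to a homomorphism $w\mapsto T_w$ on~$S$ such that $T_w$ implements~$\vartheta_w$. The image of $d\in\Dia$ in $D=\Co(\Omega)$ is~$d^\Omega$.
\end{proposition}

\begin{proof}
Let $U\subseteq\X_p$ be a slice. Let $\Co(W)$ and $\Co(W')$ be the ideals of~$D$ generated by $\rho(\Co(s(U)))$ and $\rho_p(\Co([U]))$. Then $T_U^*T_U=1_W$ and $T_UT_U^*=1_{W'}$. For $f\in\Cc(U)$ and $d\in D$, Lemmas \ref{lem:partial_isometries} and~\ref{lem:normalise} give
\begin{align*}
T_U\rho(f^s)d\rho(f^s)^*T_U^*&=L(f)dL(f)^*\in\Co(W'),\\
T_U^*\rho_p(f^r)^*d\rho_p(f^r)T_U&=L(f)^*dL(f)\in\Co(W).
\end{align*}
So conjugation by~$T_U$ is an isomorphism $\Co(W)\to\Co(W')$, and $T_U$ implements a partial homeomorphism~$\vartheta_U$. By Lemma~\ref{lem:partial_isometries}, we get homomorphisms $w\mapsto T_w$ and $w\mapsto\vartheta_w$ on~$S$. If $U\subseteq\Gr_c^0$, then $T_U=1_{r^{-1}(U)}$. So Lemma~\ref{lem:semigroup} yields a preaction on~$\Omega$. We have
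\[
\rho_p(|f^r|^2)=T_U|f^s\circ r|^2T_U^*=(|f^r|^2)^\Omega.
\]
Hence $h^\Omega=\rho_p(h)$ is continuous for all $h\in\Co(Z_p)$, and Lemma~\ref{lem:closed} shows that the preaction is an action. The operators $T_wc$ obey the rules~\eqref{eq:rules}, and $L(f)=T_U(f^s\circ r)$. So a monomial~$n$ of type~$w$ becomes $T_wc_n^\Omega$ in~$\CP'_\Rel$, and $n^*n$ becomes $|c_n^\Omega|^2$. This proves the last claim, which implies $\Rel$-covariance.
\end{proof}

\begin{theorem}\label{the:universal}
Each $\Rel$-covariant action~$Y$ has a unique equivariant map to~$\Omega$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ell2}, $L^Y$ factors through~$\CP'_\Rel$ and restricts to a $*$-homomorphism $D\to\Cb(Y)$. Evaluation at $y\in Y$ is nonzero on $\rho(\Co(\Gr^0))$. So there is a continuous map $\chi\colon Y\to\Omega$ with $d^Y=d^\Omega\circ\chi$ for all $d\in\Dia$. Any equivariant map satisfies this equation, which proves uniqueness. Taking $d=\rho_p(h)$ gives $r\chi=r$ and $\chi^{-1}(Z_p\Omega)=Z_pY$. Let $f\in\Cc(U)$ and $d\in D$. The element $L(f)^*dL(f)$ of~$D$ is the function $|f^s\circ r|^2(d\circ\vartheta_U)$. It acts on $\ell^2(Y)$ by $|f^s\circ r|^2(d\circ\chi\circ\vartheta_U)$. Varying $f$ and~$d$ gives $\vartheta_U\chi=\chi\vartheta_U$. So $\chi$ is equivariant.
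\end{proof}

\section{Construction of the groupoid model}

Let $\Mod_\Rel\defeq\Omega\rtimes S$ be the groupoid of germs of~\cite{Exel}. Its arrows are the classes $[w,\omega]$ with $\omega\in\Dom\vartheta_w$, where $[w,\omega]=[w',\omega]$ if $we=w'e$ for an idempotent $e\in S$ with $\omega\in\Dom\vartheta_e$. This is a locally compact \'etale groupoid with object space~$\Omega$. It is covered by the slices $\Theta_w\defeq\{[w,\omega]:\omega\in\Dom\vartheta_w\}$.

\begin{theorem}\label{the:model}
The groupoid~$\Mod_\Rel$ is a groupoid model for the $\Rel$-covariant actions.
\end{theorem}

\begin{proof}
By \cite[Proposition~6.6]{Meyer:Relative}, an action of $\Omega\rtimes S$ on~$Y$ is the same as an $S$-action with an $S$-equivariant map $\chi\colon Y\to\Omega$; the equivariant maps are the $S$-equivariant maps over~$\Omega$. An $\Rel$-covariant action gives such a pair by Lemma~\ref{lem:semigroup} and Theorem~\ref{the:universal}. Conversely, such a pair gives a preaction with anchor map $r\chi$, for which $\chi$ is equivariant. It is an action because $KY=\chi^{-1}(K\Omega)$, and it is $\Rel$-covariant because $d^Y=d^\Omega\circ\chi$. The uniqueness in Theorem~\ref{the:universal} shows that these constructions are inverse to each other and that all equivariant maps are maps over~$\Omega$.
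\end{proof}

For $c\in\Cc(\Dom\vartheta_w)$, we also write $\delta_wc$ for the function $[w,\omega]\mapsto c(\omega)$ on~$\Theta_w$. These functions span $\Sf(\Mod_\Rel)$ and satisfy~\eqref{eq:rules}.

\begin{theorem}\label{the:algebra_of_model}
For any diagram~$F$ and any $\Rel\subseteq\Dia$, there is a surjective $*$-homomorphism $\Lambda\colon\CP_\Rel\to\Cst(\Mod_\Rel)$ with $\Lambda(L(f))=\delta_U(f^s\circ r)$ for $f\in\Cc(U)$. Its kernel is the ideal generated by the commutators of elements of~$\Dia$.
\end{theorem}

\begin{proof}
For $x\in\X_p$ and $\omega\in\Omega$ with $s(x)=r(\omega)$, the germ $[x,\omega]\defeq[U,\omega]$ does not depend on the slice $U\ni x$. For $f\in\Sf(\X_p)$, consider the function on~$\Mod_\Rel$ that maps~$\gamma$ to the sum of $f(x)$ over all $x\in\X_p$ with $[x,s(\gamma)]=\gamma$. It depends linearly on~$f$. For $f\in\Cc(U)$, it equals $\delta_U(f^s\circ r)$, which belongs to $\Cc(\Theta_U)$ because $r$ is proper. As in Lemma~\ref{lem:ell2}, we get a representation of~$F$, and hence $\Lambda\colon\Toe\to\Cst(\Mod_\Rel)$. It maps a monomial~$n$ of type~$w$ to $\delta_wc_n^\Omega$. So it maps $d\in\Dia$ to $d^\Omega$, factors through~$\CP'_\Rel$, and has $\Co(\Omega)$ in its range. For each $\omega\in\Dom\vartheta_w$, there is a monomial~$n$ of type~$w$ with $c_n^\Omega(\omega)\neq0$. By a partition of unity, the range contains $\Cc(\Theta_w)$. So $\Lambda$ is surjective.

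We claim that $\Psi(\delta_wc)\defeq T_wc$ defines a linear map on $\Sf(\Mod_\Rel)$; compare \cite{Exel} and \cite[Section~7]{Meyer:Relative}. Assume $\sum_{i=1}^m\delta_{w_i}c_i=0$. Let $W_{ij}$ be the open set where the germs of $w_i$ and~$w_j$ are defined and equal. It is covered by the sets $\Dom\vartheta_e$ for idempotents~$e$ with $w_ie=w_je$. Since $T_e=1_{\Dom\vartheta_e}$, we get $T_{w_i}1_{W_{ij}}=T_{w_j}1_{W_{ij}}$. Partition~$\Omega$ into finitely many Borel sets~$Q$ that are contained in or disjoint from each~$W_{ij}$. Fix such a set. If $Q\not\subseteq W_{ii}$, then $c_i|_Q=0$. On the other indices, $Q\subseteq W_{ij}$ is an equivalence relation. On each equivalence class, $T_{w_i}1_Q$ is constant and the sum of the functions~$c_i$ vanishes on~$Q$. So $\sum_iT_{w_i}c_i1_Q=0$, and the claim follows.

By~\eqref{eq:rules}, $\Psi$ is a $*$-representation, so it extends to $\Cst(\Mod_\Rel)$. Since $\Psi\Lambda(L(f))=T_U\rho(f^s)=L(f)$, the composite $\Psi\Lambda$ is the universal representation of~$\CP'_\Rel$. Hence $\Lambda$ is injective on~$\CP'_\Rel$.
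\end{proof}

\section{Comparison to relative Cuntz--Nica--Pimsner algebras}

For a representation on a Hilbert space~$H$, let $P_p\defeq\rho_p(1)$. This is the projection onto the closed span of $L(E_p)H$. We have $P_{pa}\le P_p$, and \eqref{eq:pullback} gives
\begin{equation}\label{eq:cut}
\rho_p(h)P_{pa}=P_{pa}\rho_p(h)=\rho_{pa}(h\circ\pi_{p,a})
\end{equation}
for $h\in\Co(Z_p)$. By taking strong limits, this also holds for $h=1_O$ with $O$ open.

\begin{definition}
A representation on a Hilbert space or an action on a space~$Y$ is \emph{Nica covariant} if, for all $p,q\in\Cat$,
\[
P_pP_q=\bigvee_{t\in p\Cat\cap q\Cat}P_t
\qquad\text{or}\qquad
Z_pY\cap Z_qY=\bigcup_{t\in p\Cat\cap q\Cat}Z_tY,
\]
respectively.
\end{definition}

For quasi-lattice orders, the first condition is Fowler's~\cite{Fowler}. An action is Nica covariant if and only if $L^Y$ is.

\begin{proposition}\label{pro:Nica_commutative}
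The image of~$\Dia$ in a Nica covariant representation is commutative.
\end{proposition}

\begin{proof}
Let $h\in\Co(Z_p)$, $k\in\Co(Z_q)$ and $Q\defeq P_pP_q=P_qP_p$. By~\eqref{eq:cut}, each~$P_t$ with $t\in p\Cat\cap q\Cat$ commutes with $\rho_p(h)$ and $\rho_q(k)$ and annihilates their commutator. The same is then true for~$Q$. But $\rho_p(h)\rho_q(k)=\rho_p(h)Q\rho_q(k)=\rho_p(h)\rho_q(k)Q$, and similarly in the other order. So the commutator vanishes. Thus the unital von Neumann algebra~$\mathcal A$ generated by all $\rho_p(\Co(Z_p))$ is commutative. It is generated by the projections $e_V\defeq T_VT_V^*$ because the sets~$[V]$ form a base of each~$Z_q$.

Fix a slice $U\subseteq\X_p$. We claim that $T_U\mathcal AT_U^*$ and $T_U^*\mathcal AT_U$ are contained in~$\mathcal A$. Both conjugations are normal $*$-homomorphisms on~$\mathcal A$ because $T_U^*T_U$ and $T_UT_U^*$ belong to~$\mathcal A$. So it suffices to consider $e_V$ for a slice $V\subseteq\X_q$. First, $T_Ue_VT_U^*$ is $e_{UV}$ or~$0$. Secondly, $e_Ue_V\le P_pP_q$. So $e_Ue_V$ is the join of the projections
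\[
e_Ue_VP_t=\rho_t(1_O),\qquad O\defeq\pi_{p,a}^{-1}[U]\cap\pi_{q,b}^{-1}[V],
\]
for $t=pa=qb$. Each point of the open set~$O$ has the form $[xx']$ with $x\in U$ and $x'\in\X_a$. So $O$ is a union of sets $[UV']$ for slices $V'\subseteq\X_a$. Hence $e_Ue_V$ is a join of projections $e_{UV'}$. Therefore, $T_U^*e_VT_U=T_U^*e_Ue_VT_U$ is a join of the projections $T_U^*T_Ue_{V'}T_U^*T_U\in\mathcal A$. This proves the claim.

Since $L(f)=T_U\rho(f^s)$, it follows that $n^*\mathcal An\subseteq\mathcal A$ for all monomials~$n$. In particular, $n^*n\in\mathcal A$.
\end{proof}

Next we determine when Nica covariance can be imposed by relations. Let $\Cat$ be left cancellative. Let $\Fock$ be the set $\bigsqcup_pZ_p$ with the discrete topology. Then $x[x']\defeq[xx']$ defines an action of~$F$, the \emph{Fock action}. Here axiom~\ref{en:injective} holds because $pa=pa'$ implies $a=a'$ and the multiplication maps of~$F$ are bijective. The Fock action is Nica covariant because $Z_p\Fock=\bigsqcup_{t\in p\Cat}Z_t$.

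\begin{definition}
The diagram~$F$ is \emph{compactly aligned} if for all compact $K\subseteq Z_p$ and $K'\subseteq Z_q$, there are $m\ge0$, $t_1,\dotsc,t_m\in p\Cat\cap q\Cat$ and compact $K_i\subseteq Z_{t_i}$ with $K\Fock\cap K'\Fock\subseteq\bigcup_iK_i\Fock$.
\end{definition}

A $k$-graph is compactly aligned in this sense if and only if it is finitely aligned.

\begin{proposition}\label{pro:alignment}
Let $\Cat$ be left cancellative. The following are equivalent:
\begin{enumerate}
\item $F$ is compactly aligned;
\item there is a quotient $\NT$ of~$\Toe$ such that a representation on a Hilbert space factors through $\NT$ if and only if it is Nica covariant;
\item the Nica covariant actions have a groupoid model~$\Mod$ for which the anchor map $\Mod^0\to\Gr^0$ is proper.
\end{enumerate}
In this case, $\NT=\CP_{\mathcal N}$ for a subset $\mathcal N\subseteq\Dia$, and an action is $\mathcal N$-covariant if and only if it is Nica covariant.
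\end{proposition}

We call $\NT$ the \emph{Nica--Toeplitz algebra} of~$F$.

\begin{proof}
Let $\mathcal N$ be the set of all elements
\[
d=\rho_p(h)\rho_q(k)\prod_{i=1}^m\bigl(1-\rho_{t_i}(l_i)\bigr)\in\Dia,\qquad t_i\in p\Cat\cap q\Cat,
\]
with $d^{\Fock}=0$. We first show that such a~$d$ vanishes in any Nica covariant representation. There all operators below commute. For $I\subseteq\{1,\dotsc,m\}$, let
\[
Q_I\defeq P_pP_q\prod_{i\in I}P_{t_i}\prod_{i\notin I}(1-P_{t_i}).
\]
Then $d=\sum_IdQ_I$. Repeated use of Nica covariance shows that $Q_I$ is dominated by the join of the~$P_u$ with $u\in p\Cat\cap q\Cat\cap\bigcap_{i\in I}t_i\Cat$. Fix such a~$u$. If $u\in t_i\Cat$ for some $i\notin I$, then $Q_IP_u=0$. Otherwise, \eqref{eq:cut} gives $dQ_IP_u=Q_I\rho_u(d^{\Fock}|_{Z_u})=0$. So $d=0$.

Assume~(1), and take a representation that annihilates~$\mathcal N$. Let $Q$ be the join of the~$P_t$ for $t\in p\Cat\cap q\Cat$. Given $h\in\Cc(Z_p)$ and $k\in\Cc(Z_q)$, choose $t_i$ and~$K_i$ for their supports, and $l_i\in\Cc(Z_{t_i})$ with $l_i|_{K_i}=1$. The resulting~$d$ belongs to~$\mathcal N$. So $\rho_p(h)\rho_q(k)(1-Q)=d(1-Q)=0$. Taking strong limits gives $P_pP_q=P_pP_qQ=Q$. This proves~(2) with $\NT=\CP_{\mathcal N}$. Applying this to the representations~$L^Y$ gives the claim about actions. Then (3) follows from Theorem~\ref{the:model}.

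Assume~(2), and suppose that (1) fails for $K$ and~$K'$. For each compact subset~$C$ of the topological sum $\bigsqcup_{t\in p\Cat\cap q\Cat}Z_t$, choose $z_C\in(K\Fock\cap K'\Fock)\setminus C\Fock$. The vectors $e_{z_C}\in\ell^2(\Fock)$ give a net of states on~$\NT$. Let $\phi$ be a weak$^*$ cluster point. Let $h\in\Cc(Z_p)$ and $k\in\Cc(Z_q)$ take values in $[0,1]$ and equal~$1$ on $K$ and~$K'$, respectively. Then $\phi(\rho_p(h))=\phi(\rho_q(k))=1$, whereas $\phi\circ\rho_t=0$ for all $t\in p\Cat\cap q\Cat$. So the cyclic vector of~$\phi$ is a unit vector that is fixed by $P_p$ and~$P_q$ and annihilated by all these~$P_t$. This contradicts~(2).

Assume~(3). The set $K\Mod^0\cap K'\Mod^0$ is closed and lies over the compact set $r_*(K)$, so it is compact. By Nica covariance, it is covered by the open sets $O\Mod^0$ for relatively compact open $O\subseteq Z_t$ with $t\in p\Cat\cap q\Cat$. We pull back a finite subcover along the equivariant map $\Fock\to\Mod^0$ to get~(1).
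\end{proof}

Our main theorem combines these results.

\begin{theorem}\label{the:main}
Let $F$ be a diagram of \'etale, locally compact groupoid correspondences over a small category~$\Cat$, and let $\Rel\subseteq\Dia$.
\begin{enumerate}
\item If $\CP_\Rel$ has a faithful Nica covariant representation, then $\Lambda\colon\CP_\Rel\to\Cst(\Mod_\Rel)$ is an isomorphism.
\item Let $\Cat$ be left cancellative and let $F$ be compactly aligned. The actions that are both Nica covariant and $\Rel$-covariant have a locally compact groupoid model~$\Mod$, and $\Cst(\Mod)$ is isomorphic to the quotient of $\NT$ by the ideal generated by~$\Rel$.
\end{enumerate}
In particular, \textup{(2)} applies to $\NT$ itself and to the \emph{relative Cuntz--Nica--Pimsner algebra}, which is the quotient of $\NT$ by Cuntz--Pimsner covariance on ideals $\Cst(\Gr_{R_p})$ as in Example~\textup{\ref{exa:relative}}.
\end{theorem}

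\begin{proof}
In~(1), the image of~$\Dia$ in~$\CP_\Rel$ is commutative by Proposition~\ref{pro:Nica_commutative}. So $\Lambda$ is an isomorphism by Theorem~\ref{the:algebra_of_model}. In~(2), the quotient in question is $\CP_{\mathcal N\cup\Rel}$ by Proposition~\ref{pro:alignment}, and all its representations are Nica covariant. Now apply~(1) and Theorem~\ref{the:model} to $\mathcal N\cup\Rel$.
\end{proof}

\begin{example}\label{exa:comparable}
Assume that any two arrows $p,q$ with the same range are \emph{comparable}, that is, $p\in q\Cat$ or $q\in p\Cat$. Then all representations are Nica covariant, so $\Lambda$ is always an isomorphism. For $\Cat=\N$, this recovers Meyer's theorem; his actions agree with ours by \cite[Lemma~5.1]{Meyer:Relative}. Next, let all maps~$r_*$ be proper and let $R_p=\Gr^0_{r(p)}$. Then $P_p=P_{r(p)}$ in each representation of~$\CP_\Rel$. So Nica covariance is automatic if $p\Cat\cap q\Cat\neq\emptyset$ whenever $r(p)=r(q)$. This recovers Albandik's theorem.
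\end{example}

The object space in Theorem~\ref{the:main}(2) is a space of paths. Preorder~$\Fock$ by $z\le z'$ if $z'\in z\Fock$. A \emph{path} is a nonempty subset of~$\Fock$ that is upwards directed and downwards closed.

\begin{proposition}
Let $\Cat$ be left cancellative, let $F$ be compactly aligned, and let $\Omega$ be the object space of~$\Mod_{\mathcal N}$. Then $\omega\mapsto\xi_\omega\defeq\{z:\omega\in z\Omega\}$ is a bijection from~$\Omega$ onto the set of paths. The topology on~$\Omega$ is generated by the functions~$h^\Omega$ for $h\in\Co(Z_p)$, $p\in\Cat$.
\end{proposition}

\begin{proof}
Let $\Xi$ be the discrete set of paths. By axiom~\ref{en:injective} for~$\Fock$, a path meets each~$Z_p$ at most once, and $xz\le xz'$ is equivalent to $z\le z'$. Let $x\xi$ be the downward closure of $\{xz:z\in\xi\}$. Then $\xi\mapsto x\xi$ is a bijection from the paths with range $s(x)$ onto those containing~$[x]$, with inverse $\eta\mapsto\{z:xz\in\eta\}$. So $\Xi$ is an action, and it is Nica covariant because paths are directed. Nica covariance of~$\Omega$ and axiom~\ref{en:injective} show that $\xi_\omega$ is a path. Since $\{z:xz\in\xi_{x\omega}\}=\xi_\omega$, the map $\omega\mapsto\xi_\omega$ is equivariant when $\Omega$ is made discrete. Let $\chi\colon\Xi\to\Omega$ be the map from Theorem~\ref{the:universal}. Uniqueness gives $\chi(\xi_\omega)=\omega$, and $\chi^{-1}(z\Omega)=z\Xi$ gives $\xi_{\chi(\eta)}=\eta$. This proves the bijection. So the functions~$h^\Omega$ separate points. They have no common zero, and hence generate $\Co(\Omega)$.
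\end{proof}

\begin{example}\label{exa:LCM}
Let $\Cat$ be a right LCM monoid, that is, a left cancellative monoid where $p\Cat\cap q\Cat$ is always empty or of the form~$t\Cat$. The product system is called compactly aligned if $(k\otimes1)(k'\otimes1)\in\Comp(E_t)$ for $k\in\Comp(E_p)$, $k'\in\Comp(E_q)$ and $p\Cat\cap q\Cat=t\Cat$. By nondegeneracy, it suffices to test this for $k\in\Co(Z_p)$ and $k'\in\Co(Z_q)$. A function in $\Cb(Z_t)$ acts compactly only if it vanishes at infinity, because $\Co(Z_t)$ contains an approximate unit for $\Comp(E_t)$. So the condition says that the maps $Z_t\to Z_p\times Z_q$ are proper. Then $F$ is compactly aligned. The relation $P_pP_q=P_t$ is equivalent to
\[
\psi_p(k)\psi_q(k')=\psi_t\bigl((k\otimes1)(k'\otimes1)\bigr)
\]
for all $k,k'$. Indeed, one direction follows by inserting $P_pP_q$ between the factors on the left, and the other by letting $k$ and~$k'$ run through approximate units. The case $p\Cat\cap q\Cat=\emptyset$ is similar. So $\NT$ is the usual Nica--Toeplitz algebra \cite{Fowler,DKKLL}.
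\end{example}

In this situation, the \emph{core} $\Core\subseteq\NT$ is the closed span of the subalgebras $\psi_p(\Comp(E_p))$. The Cuntz--Nica--Pimsner algebra of Sims and Yeend~\cite{Sims-Yeend} is a quotient of $\NT$ by relations in~$\Core$. So is Sehnem's covariance algebra~\cite{Sehnem} if $\Cat$ embeds in a group (see~\cite{DKKLL}).

\begin{corollary}\label{cor:core}
Let $\Cat$ be a right LCM monoid and let the product system of~$F$ be compactly aligned. Assume that each ideal of $\Cst(\Gr)$ is generated by its intersection with $\Co(\Gr^0)$. Then each quotient of $\NT$ by relations in~$\Core$ is isomorphic to $\Cst(\Mod_{\mathcal N\cup\Rel})$ for some $\Rel\subseteq\Dia$.
\end{corollary}

\begin{proof}
An ideal of $\Comp(E_p)$ has the form $\Comp(E_pJ)$ for an ideal~$J$ of $\Cst(\Gr)$. If $J$ is generated by $\Co(W)$, then $E_pJ$ is generated as a Hilbert module by the functions $f\in\Cc(U)$ with $s(U)\subseteq W$. So $\Comp(E_pJ)$ is generated as an ideal by the elements $|f\rangle\langle f|\in\Co(Z_p)$.

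By Theorem~\ref{the:main}, it suffices to show that each ideal of~$\Core$ is generated by elements from~$\Dia$. Any finite subset of~$\Cat$ lies in a set $\{p_1,\dotsc,p_m\}$ such that the ideals $p_i\Cat$ are closed under nonempty intersections. Number it so that $p_i\Cat\subsetneq p_j\Cat$ implies $i<j$. Put
\[
\Core_j\defeq\sum_{i\le j}\psi_{p_i}(\Comp(E_{p_i})),\qquad D_j\defeq\sum_{i\le j}\rho_{p_i}(\Co(Z_{p_i})).
\]
By Example~\ref{exa:LCM} and induction, $\Core_j$ is a closed ideal in~$\Core_m$ and $D_j$ is a nondegenerate $\Cst$-subalgebra of~$\Core_j$. Since $\Core$ is the inductive limit of such algebras~$\Core_m$, it suffices to show that an ideal $I\subseteq\Core_m$ is generated by $I\cap D_m$.

Divide by the ideal generated by $I\cap D_m$, keeping the notation. Then $I\cap D_m=0$. Suppose $I\neq0$, and take $j$ minimal with $I\cap\Core_j\neq0$. The algebra $\Core_j/\Core_{j-1}$ is a quotient of $\Comp(E_{p_j})$. So the first paragraph gives $d\in D_j\setminus\Core_{j-1}$ with $d=b+c$, $b\in I$, $c\in\Core_{j-1}$. Let $(u_\lambda)$ be an approximate unit of~$D_{j-1}$. Then $bu_\lambda\in I\cap\Core_{j-1}=0$, so $c=\lim du_\lambda\in D_m$. Hence $b\in I\cap D_m=0$ and $d\in\Core_{j-1}$, a contradiction.
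\end{proof}

\section{Some counterexamples}

Without compact alignment, one may still complete~$\Toe$ in the supremum of the seminorms of all Nica covariant representations. The result need not be given by relations in~$\Dia$.

\begin{example}
Let $\Cat=\N^2$. Let $\Gr$ have four objects $v_0,\dotsc,v_3$ and one further arrow~$g$, of order two, at~$v_1$. Let
\[
\X_{(1,0)}=\{a,ag\}\sqcup\{x_i'\},\qquad \X_{(0,1)}=\{b\}\sqcup\{x_i\},\qquad \X_{(1,1)}=\{ax_i=bx_i'\},
\]
where $i\in\N$, $a\colon v_1\to v_0$, $b\colon v_2\to v_0$, $x_i\colon v_3\to v_1$, $x_i'\colon v_3\to v_2$, and $gx_i=x_i$. All other~$\X_p$ with $p\neq0$ are empty. We identify points with the corresponding generators of~$\Toe$. Nica covariance gives $a^*bb^*a=\sum x_ix_i^*$, and so it annihilates $k\defeq(g-v_1)a^*bb^*a$.

Let $Y=\{y_0,y_1,y_2\}$ be the action with $ay_1=by_2=y_0$ and $gy_1=y_1$. Modulo compact operators, the part of $L^{\Fock}$ on the elements with source~$v_3$ is an infinite multiple of~$L^Y$. So $L^Y$ annihilates the common kernel~$I$ of the Nica covariant representations. Changing the signs of $g$ and~$ag$ in~$L^Y$ gives a representation that agrees with~$L^Y$ on~$\Dia$ and does not annihilate~$k$. So $I$ is not generated by $I\cap\Dia$.
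\end{example}

The next examples rule out all \'etale groupoids. Buss and Sims~\cite{Buss-Sims} observe that a groupoid $\Cst$-algebra is isomorphic to its opposite, and apply this to continuous-trace algebras of Phillips~\cite{Phillips}. Our algebras will be isomorphic to their opposites, so we need a finer form of this obstruction. We write $\overline B$ for the conjugate algebra of~$B$, which is isomorphic to its opposite.

\begin{lemma}\label{lem:Sigma}
There are a second countable Hausdorff \'etale groupoid~$\Sigma$ with nuclear $\Cst$-algebra and a central subgroupoid $\Sigma^0\times\{1,\epsilon\}$, $\epsilon^2=1$, with the following property. Write $\Cst(\Sigma)=B_+\oplus B_-$, where $\epsilon=\pm1$ on~$B_\pm$. Then $B_-\cong B\oplus\overline B$ for a continuous-trace algebra~$B$ with connected spectrum that is not Morita equivalent to~$\overline B$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a finite connected simplicial complex with $H^3(\Delta;\Z)\cong\Z/4$, such as a triangulation of $S^2\cup_4e^3$. For each closed simplex~$\tau$, attach $C_\tau=\tau\times[0,1]^{n_\tau}$ along $\tau\times\{0\}$, where $n_\tau\ge1$ and the cells~$C_\tau$ have distinct dimensions. Let $Q$ be the resulting space and let $\pi\colon Q\to\Delta$ be the obvious deformation retraction. By invariance of domain, $C_\tau$ is the closure of the set of points with a Euclidean neighbourhood of dimension $\dim C_\tau$. So any homeomorphism~$h$ of~$Q$ preserves each~$C_\tau$. Then $\pi h(\tau)\subseteq\tau$ for all~$\tau$, so $\pi h|_\Delta$ is linearly homotopic to the identity. Thus $h$ acts trivially on cohomology.

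Let $\delta$ generate $H^3(Q;\Z)\cong\Z/4$. It is the Bockstein image of a normalised \v Cech cocycle $\gamma=(\gamma_{ijk})$ with values in $\mu_4=\{\pm1,\pm\mathrm i\}$ on a finite open cover $(O_i)$. Let $\Sigma=\bigsqcup_{i,j}(O_i\cap O_j)\times\mu_4$, with the multiplication
\[
(i,y,j,\lambda)(j,y,k,\lambda')=(i,y,k,\gamma_{ijk}(y)\lambda\lambda'),
\]
and let $\epsilon=-1\in\mu_4$. The characters of~$\mu_4$ decompose $\Cst(\Sigma)$ into the $\Cst$-algebras of the \v Cech groupoid twisted by $\gamma^n$ for $n=0,1,2,3$. By~\cite{Raeburn-Taylor}, these have continuous trace, spectrum~$Q$, and Dixmier--Douady class~$n\delta$, up to a sign convention. Let $B$ be the summand for $n=1$. The summand for $n=3$ is~$\overline B$. A Morita equivalence between continuous-trace algebras induces a homeomorphism of the spectra that matches their Dixmier--Douady classes \cite[Chapter~5]{Raeburn-Williams}. Since $\delta\neq-\delta$, there is none between $B$ and~$\overline B$.
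\end{proof}

We keep this notation from now on. A $\Cst$-algebra is \emph{elementary} if it is isomorphic to $\Comp(H)$ for a Hilbert space $H\neq0$.

\begin{lemma}\label{lem:obstruction}
Let $N$ be a nuclear $\Cst$-algebra, possibly zero, without elementary quotients. Then $N\oplus B_-$ is not Morita equivalent to the full or reduced $\Cst$-algebra of any \'etale groupoid.
\end{lemma}

\begin{proof}
Suppose that it is Morita equivalent to $A=\Cst(\Hr)$ or $A=\Cst_{\mathrm r}(\Hr)$. Then $A$ is nuclear and $A=A_0\oplus A_1\oplus A_2$, with summands Morita equivalent to $N$, $B$ and~$\overline B$. Pointwise complex conjugation on $\Sf(\Hr)$ extends to a conjugate-linear automorphism~$\kappa$ of~$A$.

Take an elementary quotient of~$A_1$. The image of $\Co(\Hr^0)$ in it is a nonzero commutative algebra of compact operators. Its spectrum is a closed, discrete, invariant subset of~$\Hr^0$. So $\Hr$ has a closed discrete orbit~$O$. Let $u\in O$ have the isotropy group~$\Gamma$. Restriction maps $\Sf(\Hr)$ onto the finitely supported functions on $\Hr|_O$. So the regular representation at~$u$ maps $A$ onto $\Comp(\ell^2O)\otimes\Cst_{\mathrm r}(\Gamma)$. Then $\Cst_{\mathrm r}(\Gamma)$ is nuclear, so $\Gamma$ is amenable by~\cite{Lance}. Its trivial character now gives a surjection $A\to\Comp(\ell^2O)$, which intertwines~$\kappa$ with the conjugation of matrix entries. The kernel is a primitive ideal fixed by~$\kappa$.

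The primitive ideals with elementary quotient form a $\kappa$-invariant space. Its two connected components are the spectra of $A_1$ and~$A_2$. Since $\kappa$ has a fixed point there, it preserves both components. Hence $\kappa(A_1)=A_1$, and $B$ is Morita equivalent to~$\overline B$. This contradicts Lemma~\ref{lem:Sigma}.
\end{proof}

The \emph{Katsura algebra} of a $\Cst$-correspondence~$E$ with left action~$\phi$ is its Cuntz--Pimsner algebra relative to the ideal $\phi^{-1}(\Comp(E))\cap(\ker\phi)^\perp$.

\begin{theorem}\label{the:Katsura}
There are a second countable Hausdorff \'etale groupoid~$\Gr$ with nuclear $\Cst$-algebra and a proper correspondence $\X\colon\Gr\leftarrow\Gr$ such that the Katsura algebra of $\Cst(\X)$ is not Morita equivalent to the full or reduced $\Cst$-algebra of any \'etale groupoid.
\end{theorem}

\begin{proof}
Let $\Gr'$ be the product of $\Sigma/\{1,\epsilon\}$ with the tail equivalence relation on $\{0,1\}^\N$. Then $A'\defeq\Cst(\Gr')=B_+\otimes M_{2^\infty}$. Let $\Gr\defeq\Sigma\sqcup\Gr'$. Let $\X$ be the arrow space of~$\Gr'$, with $\Gr'$ acting by right multiplication and $\Sigma$ by left multiplication on the first factor. The map~$r_*$ is the projection $\Sigma^0\times\{0,1\}^\N\to\Sigma^0\subseteq\Gr^0$, which is proper. We have $\Cst(\Gr)=B_+\oplus B_-\oplus A'$ and $\Cst(\X)=A'$, with the left action $\phi(b_+,b_-,a')=b_+\otimes1$. So Katsura's ideal is~$B_+$. The maps
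\[
(b_+,b_-,a')\mapsto\left(\begin{pmatrix}b_+\otimes1&0\\0&a'\end{pmatrix},b_-\right),\qquad
\xi\mapsto\left(\begin{pmatrix}0&\xi\\0&0\end{pmatrix},0\right)
\]
form a representation that generates $M_2(A')\oplus B_-$. It is injective, is covariant on~$B_+$, and admits a gauge action. Such a representation is faithful on the Katsura algebra by \cite[Theorem~6.4]{Katsura}. The algebra $M_2(A')$ is nuclear. It has no elementary quotient, because $M_{2^\infty}$ would act unitally on a nonzero, finite-dimensional eigenspace of a positive element of $M_2(B_+)\otimes1$. Now apply Lemma~\ref{lem:obstruction}.
\end{proof}

Finally, we find the shapes for which Meyer's theorem holds without Nica covariance. Diagrams for which the Cuntz--Pimsner algebra differs from the $\Cst$-algebra of the model are already known; see \cite[Section~4.4]{Meyer:Diagrams}. The next theorem shows that, for relative algebras, no other groupoid will do either, even for the shape~$\N^2$.

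\begin{theorem}\label{the:shapes}
For a small category~$\Cat$, the following are equivalent:
\begin{enumerate}
\item any two arrows with the same range are comparable;
\item $\Lambda$ is an isomorphism for all diagrams of shape~$\Cat$ and all $\Rel\subseteq\Dia$;
\item for all diagrams of shape~$\Cat$, each relative Cuntz--Pimsner algebra as in Example~\textup{\ref{exa:relative}} is Morita equivalent to the full or reduced $\Cst$-algebra of an \'etale groupoid.
\end{enumerate}
\end{theorem}

\begin{proof}
Example~\ref{exa:comparable} shows that (1) implies~(2), and (2) implies~(3). Let $p$ and~$q$ be incomparable arrows with range~$c$. We will refute~(3). Let
\[
\Hr_0\defeq\Sigma\times\Z/2,\qquad \Hr_1\defeq\Sigma\times\{0,1\}^2,\qquad \Hr_2\defeq\Sigma\times\{0,1\},
\]
where the second factors are a group, a pair groupoid and a set. Let $\Hr_0$ act on the arrow spaces of $\Hr_1$ and~$\Hr_2$ by
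\[
(g,k)(g',i,j)\defeq(gg',i+k,j),\qquad (g,k)(g',i)\defeq(\epsilon^{ki}gg',i).
\]
This makes $\Hr_i$ a proper correspondence $\Hr_0\leftarrow\Hr_i$ for $i=1,2$. Let $\tau\in\Cst(\Z/2)$ be the generator. The induced nondegenerate homomorphisms $\phi_i\colon\Cst(\Hr_0)\to\Cst(\Hr_i)$ are
\[
\phi_1(b\otimes\tau^k)=b\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}^k,\qquad
\phi_2(b\otimes\tau^k)=(b,\epsilon^kb).
\]

Let $\mathcal V$ be the set of arrows~$v$ with $p\in v\Cat$ or $q\in v\Cat$. For $v\in\mathcal V$, let $\Gr(v)$ be $\Hr_1$ if $v\in p\Cat$, $\Hr_2$ if $v\in q\Cat$, and $\Hr_0$ otherwise. The first two cases exclude each other because $p$ and~$q$ are incomparable, and $\Gr(c)=\Hr_0$. If $va\in\mathcal V$, then $v\in\mathcal V$, and $\Gr(v)$ equals $\Gr(va)$ or~$\Hr_0$. So $\Gr(v)$ acts on $\Gr(va)$, by multiplication or as above. For an object~$y$ and an arrow~$a$ of~$\Cat$, put
\[
\Gr_y\defeq\bigsqcup_{v\in\mathcal V,\ s(v)=y}\Gr(v),\qquad
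\X_a\defeq\bigsqcup_{v:\,va\in\mathcal V}\Gr(va),\qquad
R_a\defeq\bigsqcup_{v:\,va\in\mathcal V}\Gr(v)^0.
\]
The component of~$\X_a$ with index~$v$ is a proper correspondence $\Gr(v)\leftarrow\Gr(va)$. The actions of $\Gr(va)$ on $\Gr(vab)$ give associative multiplication maps. So this is a diagram of shape~$\Cat$. Let $\CP$ be its Cuntz--Pimsner algebra relative to~$(R_a)$.

A nondegenerate representation of~$\CP$ acts on a sum $\bigoplus_{v\in\mathcal V}H_v$, with nondegenerate representations~$\sigma_v$ of $\Cst(\Gr(v))$ on~$H_v$. The summand of~$E_a$ with index~$v$ acts by $\xi\mapsto u_{v,a}\sigma_{va}(\xi)$ for an isometry $u_{v,a}\colon H_{va}\to H_v$. Covariance on~$R_a$ says that $u_{v,a}$ is unitary. Multiplicativity says that $u_{v,a}$ intertwines the actions of $\Cst(\Gr(v))$ and that $u_{v,a}u_{va,b}=u_{v,ab}$. Identify each~$H_v$ with~$H_c$ through $u_{c,v}$. Then all $u_{v,a}$ become identities. What remains is a pair of nondegenerate representations $\sigma_p$ and~$\sigma_q$ on~$H_c$ with $\sigma_p\phi_1=\sigma_q\phi_2$.

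For $b\in B_+$, the elements $b\otimes(1-\tau)$ lie in $\ker\phi_2$. Their images under~$\phi_1$ generate the ideal $M_2(B_+)$. So $\sigma_p$ factors through $M_2(B_-)$. Then $\sigma_q$ annihilates $\phi_2(B_+\otimes1)$ and hence $B_+\oplus B_+$. Moreover, $\phi_2$ maps $B_-\otimes\Cst(\Z/2)$ isomorphically onto $B_-\oplus B_-$. So $\sigma_p$ may be any nondegenerate representation of $M_2(B_-)$, and it determines~$\sigma_q$. The generators of~$\CP$ therefore act through $\mathrm{id}\otimes\sigma_p$ as a fixed generating family of $\Comp(\ell^2\mathcal V)\otimes M_2(B_-)$. Thus $\CP\cong\Comp(\ell^2\mathcal V)\otimes M_2(B_-)$, and Lemma~\ref{lem:obstruction} with $N=0$ refutes~(3).
\end{proof}

The algebras in the last two proofs are twisted groupoid $\Cst$-algebras. We do not know whether the Katsura algebra of a groupoid correspondence always has a twisted groupoid model.

\end{document}
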